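\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\MAJ{\mathrm{MAJ}}
\def\THR{\mathrm{THR}}

\title{Multiparty Karchmer--Wigderson Games\\ via a Distributive Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozachinskiy and Podolskii proved that the communication complexity of a
$k$-party Karchmer--Wigderson game equals, up to constant factors, the depth of
circuits built from the gate ``at least $2$ out of $k+1$''. We give a short new
proof. It rests on a one-line identity between threshold gates and on reading
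the protocol itself as a circuit. The same construction proves the monotone,
the non-monotone and the effective versions of the theorem, and it turns a
$d$-bit protocol into a circuit of depth at most $2\cdot k!\cdot d$.
\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Karchmer and Wigderson~\cite{KW90} identifies the depth of a
Boolean function with the communication complexity of a two-party game. Its
proof is a relabeling: the nodes of one party become $\land$ gates and the nodes
of the other become $\lor$ gates.

Kozachinskiy and Podolskii~\cite{KP} found an analog for $k$ parties, with
threshold gates in place of $\land$ and $\lor$. Their passage from protocols to
circuits is much more involved than a relabeling, and we know of no other proof
of it. In this paper we show that a relabeling suffices after all, once it is
combined with a distributive law. We begin by recalling what the theorem is used
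for. References to particular statements and proofs in~\cite{KP} follow the
arXiv version.

\subsection{Applications to circuits}

Let $\THR^b_a$ be the function of $b$ bits that equals $1$ when at least $a$ of
them are ones, and let $\MAJ_{2n+1}=\THR^{2n+1}_{n+1}$. Monotone formulas of
logarithmic depth for majority come from the AKS sorting network~\cite{AKS83} and
from Valiant's probabilistic construction~\cite{Val84}. Motivated by secure
multiparty computation, Cohen et al.~\cite{Cohen13} conjectured that such formulas
can be built explicitly from $\MAJ_3$ gates alone. They also raised the analogous
question for $\THR^{kn+1}_{n+1}$. The multiparty games gave the following answers.

\begin{theorem}[\cite{KP}]\label{thm:app}
The following can be constructed in time polynomial in $n$:
\begin{itemize}
\item[(a)] a formula of depth $O(\log n)$ for $\MAJ_{2n+1}$, made of $\MAJ_3$
gates and variables;
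\item[(b)] for every fixed $k\ge3$, a circuit of depth $O(\log^2 n)$ and
polynomial size for $\THR^{kn+1}_{n+1}$, made of $\THR^{k+1}_2$ gates and
variables.
\end{itemize}
\end{theorem}

\subsection{Multiparty Karchmer--Wigderson games}

\begin{definition}[\cite{KP}]
A Boolean function $f$ belongs to $Q_k$ if any $k$ vectors from $f^{-1}(0)$ have
a common zero coordinate. It belongs to $R_k$ if any $k$ vectors from $f^{-1}(0)$
agree in some coordinate.
\end{definition}

In the \emph{$Q_k$-communication game} for $f\in Q_k$, each of $k$ parties holds a
vector from $f^{-1}(0)$, and they must name a common zero coordinate. In the
\emph{$R_k$-communication game} for $f\in R_k$, they must name a coordinate in
which their vectors agree, together with the common value. A party sees only its
own vector, and all messages are broadcast.

\subsection{Connection to threshold gates and the main result}

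For a circuit $C$, write $C\le f$ if $C$ vanishes on $f^{-1}(0)$. Cohen et
al.~\cite{Cohen13} showed that $f\in Q_k$ exactly when $C\le f$ for some circuit
$C$ made of $\THR^{k+1}_2$ gates and variables. (This is a Boolean instance of
Baker--Pixley interpolation for near-unanimity operations~\cite{BP75}.) The main
result of Kozachinskiy and Podolskii~\cite[Theorems 6 and 7]{KP} determines the
depth of such a circuit up to factors depending only on $k$. We prove it with
explicit factors.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $f\in Q_k$. Let $d$ be the communication complexity of the
$Q_k$-communication game for $f$. Let $D$ be the least depth of a circuit
$C\le f$ made of $\THR^{k+1}_2$ gates and variables. Then
\[
\frac{d}{k\lceil\log_2(k+1)\rceil}\;\le\; D\;\le\; 2\cdot k!\cdot d .
\]
The same holds for $f\in R_k$ and the $R_k$-communication game, with literals in
place of variables.
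\end{theorem}

The left inequality is easy, and we keep its proof from~\cite{KP}. Our
contribution is the proof of the right one. Without any change, our construction
also gives the effective version of the theorem, which controls size and running
time (Theorem~\ref{thm:eff} below).

\subsection{Our techniques: a distributive law}

The proof in~\cite{KP} first translates circuits into strategies for an auxiliary
``hypotheses game''. The strategy then follows up to $k^k$ nodes of the protocol
at once. It maintains a coloring of the remaining inputs, which it refines by
communication profiles. This costs up to $k\cdot2^{k^k}$ rounds per bit of the
protocol (a constant that is not optimized there). The effective version needs a
second strategy, with a working tape and a different invariant.

We use no auxiliary game and do not simulate the protocol. Write $T_j=\THR^j_2$.
We start from a circuit of $T_2=\land$ gates that vanishes on $f^{-1}(0)$, and we
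raise the arity of its gates one unit at a time. Two observations take us from
$T_j$ to $T_{j+1}$.
\begin{enumerate}
\item A distributive law rewrites any circuit of $T_j$ gates as a circuit of
$T_{j+1}$ gates on top of \emph{a single layer} of $T_j$ gates. The depth grows
by a factor of at most $j$.
\item The protocol, with every node read as a $T_{j+1}$ gate, can stand in for a
$T_j$ gate on inputs from $f^{-1}(0)$.
\end{enumerate}
Using the second observation on every gate would multiply the depth by $d$. After
the first, we need it on one layer only, so it merely adds $d$.

The second observation adapts the relabeling of~\cite{KW90}. Its two-party case
appears, in the language of strategies, in the separate argument that Kozachinskiy
and Podolskii give for majority~\cite[Section 4]{KP}. That argument also has the
two-level shape of our circuits, and it is the closest predecessor of our proof.
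The identity behind the first observation is a relative of the classical
distributive law for the median~\cite{BK47}. We have not seen it stated, but we
claim no priority for so elementary a fact. What is new is the induction on the
arity that joins the two observations.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:law} proves the
distributive law, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The
effective version is in Section~\ref{sec:eff}, and Section~\ref{sec:app} derives
Theorem~\ref{thm:app} from it. Section~\ref{sec:open} lists open problems. The
only outside result that we use is the AKS network, and only for
Theorem~\ref{thm:app}(a).

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. Fix $f$ and put $Z=f^{-1}(0)$. We treat both games at
once. The \emph{admissible literals} are the variables in the $Q_k$ case, and the
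variables and their negations in the $R_k$ case. In either game the parties look
for an admissible literal that vanishes on all $k$ of their vectors.

For $j\ge2$, the function $T_j$ equals $1$ when at least two of its $j$ arguments
are ones. It is symmetric and monotone. A \emph{$T_j$-circuit} has $T_j$ gates,
and its inputs are admissible literals. There are no constants, and a node may
feed the same gate several times. The \emph{height} of a node is the length of
the longest path from it down to an input. The \emph{depth} of a circuit is the
height of its output, and the \emph{size} is the number of nodes.

\subsection{Dag-like communication protocols}

We recall the model of~\cite{KP}, which is a variant of Sokolov's~\cite{Sok17}. A
\emph{protocol} is a directed acyclic graph with a starting node. Every terminal
is labeled by an admissible literal, which is the output there. Every other node
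has two outgoing edges and belongs to one of the parties. That party chooses an
edge as a function of the node and of its own vector. The \emph{depth} is the
length of the longest path, and the \emph{size} is the number of nodes. The
\emph{light form} of a protocol is its graph with the owners and the labels, but
without the functions that choose the edges. Communication complexity is the
least depth of a correct protocol whose graph is a tree.

A vector $x\in Z$ is \emph{$i$-compatible} with a path if, at each node of party
$i$, the path takes the edge that party $i$ chooses on $x$. A protocol
\emph{strongly computes} the game if the following holds for all $i\in[k]$ and
$x\in Z$: whenever $x$ is $i$-compatible with a path from the starting node to a
terminal, the label of that terminal vanishes on $x$. For trees this requirement
costs nothing, by the usual rectangle argument.

\begin{lemma}\label{lem:strong}
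A game of communication complexity $d$ is strongly computed by a protocol of
depth at most $d$.
\end{lemma}

\begin{proof}
If $Z$ is empty, a single terminal will do. Otherwise take an optimal tree,
delete the nodes that no input reaches, and contract the nodes left with one
child. Every leaf is now reached by some input $(x^1,\dots,x^k)$. If $x$ is
$i$-compatible with the path to this leaf, then the input with $x$ in place of
$x^i$ reaches it too. Hence its label vanishes on $x$.
\end{proof}

\section{The distributive law}\label{sec:law}

\begin{lemma}\label{lem:law}
For all $j\ge2$, $a\in\{0,1\}^j$ and $b\in\{0,1\}^{j-1}$,
\[
T_j\bigl(T_j(a),\,b\bigr)
=T_{j+1}\bigl(T_j(a_1,b),\,\dots,\,T_j(a_j,b),\,T_j(a)\bigr).
\]
\end{lemma}

\begin{proof}
If $b$ has no ones, then $T_j(u,b)=0$ for every bit $u$, and both sides are $0$.
If $b$ has at least two ones, then $T_j(u,b)=1$, and both sides are $1$. If $b$
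has exactly one, then $T_j(u,b)=u$, and the identity reads
$T_j(a)=T_{j+1}(a,T_j(a))$. Here both sides are $1$ if $a$ has at least two ones,
and both are $0$ otherwise.
\end{proof}

Applying the identity repeatedly pushes all $T_j$ gates to the bottom.

\begin{lemma}\label{lem:push}
Let $j\ge2$, and let $C$ be a $T_j$-circuit of depth $D\ge1$. The function
computed by $C$ is also computed by a circuit $B$ of depth at most $j(D-1)$ whose
gates are $T_{j+1}$ and whose inputs are functions $T_j(\ell_1,\dots,\ell_j)$,
where $\ell_1,\dots,\ell_j$ are inputs of $C$.
\end{lemma}

\begin{proof}
For every multiset of $j$ nodes of $C$ we create a node $[g_1,\dots,g_j]$, which
is to compute $T_j(g_1,\dots,g_j)$. If all the $g_i$ are inputs of $C$, it is an
input of $B$. Otherwise let $h\ge1$ be the greatest height in the multiset, and
let $m$ be the number of its members of height $h$. Say that
$g_1=T_j(a_1,\dots,a_j)$ is one of them, and set
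\[
[g_1,\dots,g_j]=T_{j+1}\bigl([a_1,g_2,\dots,g_j],\,\dots,\,
[a_j,g_2,\dots,g_j],\,[a_1,\dots,a_j]\bigr).
\]
Every multiset on the right has no members of height above $h$ and fewer than $m$
of height $h$. So the pair $(h,m)$ decreases lexicographically along every path
down. In particular there are no cycles, and by Lemma~\ref{lem:law} every node
computes what it should.

The output of $C$ is $T_j(g_1,\dots,g_j)$ for some nodes of height at most $D-1$.
Take $[g_1,\dots,g_j]$ as the output of $B$. The gates on a path down from it have
distinct pairs $(h,m)\in[D-1]\times[j]$, so there are at most $j(D-1)$ of them.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The left inequality of Theorem~\ref{thm:main} is Proposition~\ref{prop:easy}. The
right one follows from Lemma~\ref{lem:strong} and Proposition~\ref{prop:hard}.

\subsection{From circuits to protocols}

\begin{proposition}[\cite{KP}]\label{prop:easy}
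Given a $T_{k+1}$-circuit $C$ of depth $D$, any $k$ parties holding zeros of $C$
can find an admissible literal that vanishes on all their vectors, using at most
$k\lceil\log_2(k+1)\rceil\cdot D$ bits.
\end{proposition}

\begin{proof}
The parties walk down from the output through nodes that vanish on all $k$
vectors. At such a gate, each party sees a $1$ on at most one of the $k+1$
incoming wires. It names that wire, or any wire if it sees none. Some wire is
named by nobody, and they follow the first such wire. The walk ends at the
required literal.
\end{proof}

\subsection{From protocols to circuits}

Fix a protocol $\pi$ of depth $d$ that strongly computes the game. For $j\in[k]$
we read $\pi$ as a circuit $\Phi_j(x,y)$ with additional variables
$y=(y_1,\dots,y_j)$. The starting node is the output, and each terminal is the
literal that labels it. \emph{A node of party $i$ is a $T_{j+1}$ gate, fed by its
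two successors and by all of $y_1,\dots,y_j$ except $y_{\min(i,j)}$.} The depth of
$\Phi_j$ is $d$.

\begin{lemma}\label{lem:gate}
If $x\in Z$ and $y$ has at most one $1$, then $\Phi_j(x,y)=0$.
\end{lemma}

\begin{proof}
Choose $i\in[j]$ such that all coordinates of $y$ other than $y_i$ are $0$.
Suppose that $\Phi_j(x,y)=1$. We walk down from the starting node through nodes of
value $1$. At a node of party $i$, all the $y$-arguments are $0$, so both
successors have value $1$. We take the edge that party $i$ chooses on $x$. At any
other node, at most one $y$-argument is $1$, so some successor has value $1$, and
we go there. The vector $x$ is $i$-compatible with this path, but the literal at
its end equals $1$ on $x$. This contradicts the assumption on $\pi$.
\end{proof}

\begin{proposition}\label{prop:hard}
There is a $T_{k+1}$-circuit $C\le f$ of depth at most $2\cdot k!\cdot d$.
\end{proposition}

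\begin{proof}
If $d=0$, the label of the starting node is such a circuit, so let $d\ge1$. For
$j=1,\dots,k$ we construct a $T_{j+1}$-circuit $C_j\le f$, whose depth we denote
by $D_j$. The variable $y_1$ does not occur in $\Phi_1$, so by
Lemma~\ref{lem:gate} we can take $C_1=\Phi_1$.

For $j\ge2$, apply Lemma~\ref{lem:push} to the $T_j$-circuit $C_{j-1}$. In the
resulting circuit $B$, replace each input $T_j(\ell_1,\dots,\ell_j)$ by
$\Phi_j(x,\ell_1,\dots,\ell_j)$. This is $C_j$. For $x\in Z$, Lemma~\ref{lem:gate}
says that $\Phi_j(x,y)\le T_j(y)$ for all $y$. Since $B$ is monotone,
$C_j(x)\le C_{j-1}(x)=0$.

Finally, $D_1=d$ and $D_j\le jD_{j-1}+d$. Dividing by $j!$ and summing, we get
\[
\frac{D_k}{k!}\le d\sum_{j=1}^k\frac1{j!}<2d. \qedhere
\]
\end{proof}

\section{Effective version}\label{sec:eff}

The circuit just constructed already meets the requirements of the effective
theorems of~\cite[Section 6]{KP}.

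\begin{theorem}\label{thm:eff}
For every fixed $k\ge2$ there is a polynomial-time algorithm with the following
property. Suppose that a protocol $\pi$ of depth $d$ and size $s$ strongly
computes the $Q_k$- or the $R_k$-communication game for $f$. From the light form
of $\pi$, the algorithm produces a $T_{k+1}$-circuit $C\le f$ of depth at most
$2\cdot k!\cdot d$ and size at most $s^{2\cdot k!}$.
\end{theorem}

\begin{proof}
The case $d=0$ is trivial. Otherwise we output $C_k$, letting all the circuits
$C_j$ share the terminals of $\pi$ as their inputs. Let $s_j$ be the size of
$C_j$. At step $j$ the circuit $B$ has at most $s_{j-1}^{\,j}$ nodes, and each of
them becomes one gate or one copy of $\Phi_j$. Hence $s_1=s$ and
$s_j\le s\cdot s_{j-1}^{\,j}$. For $\log s_j$ this is the same recurrence as for
$D_j$, so $s_k\le s^{2\cdot k!}$. The circuit $\Phi_j$ is read off the light form,
and $B$ is written down by listing multisets of $j$ nodes. Both take polynomial
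time.
\end{proof}

\section{Derivation of Theorem~\ref{thm:app}}\label{sec:app}

For completeness we include this derivation. It follows~\cite{KP}, and both
protocols are taken from there.

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Let $f=\THR^{kn+1}_{n+1}$, with $k=2$ in part (a). First, every circuit $C\le f$
made of $T_{k+1}$ gates and variables computes $f$. Indeed, suppose that $C(x)=0$
and $f(x)=1$. Then $x$ has at most $(k-1)n$ zeros, and these can be covered by the
ones of $k-1$ vectors from $Z$. Together with $x$, we get $k$ zeros of $C$ with no
common zero coordinate, contrary to Proposition~\ref{prop:easy}. By
Theorem~\ref{thm:eff}, it remains to find protocols of the right depth that
strongly compute the $Q_k$-game and have polynomial-time computable light forms.

(a) The AKS network~\cite{AKS83} gives, in polynomial time, a formula $F$ of depth
$O(\log n)$ for $\MAJ_{2n+1}$, made of variables and of $\land,\lor$ gates of
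fan-in $2$. We use $F$ as the protocol tree. Party~1 owns the $\land$ gates and
chooses, when possible, a child that is $0$ on its vector. Party~2 owns the $\lor$
gates and chooses, when possible, a child that is $1$ on the complement of its
vector. For $x\in Z$ we have $F(x)=0$ and $F(\lnot x)=1$. So if $x$ is
$1$-compatible with a path from the root, all nodes of the path are $0$ on $x$. If
it is $2$-compatible, they are all $1$ on $\lnot x$. In both cases the variable at
the leaf vanishes on $x$. Theorem~\ref{thm:eff} now gives a circuit of depth
$O(\log n)$, which unfolds into a formula in polynomial time.

(b) Each party adds ones to its vector until there are exactly $n$, and they run a
binary search. A \emph{state} is a tuple $(I,w_1,\dots,w_k)$, where $I$ is an
interval obtained from $[kn+1]$ by repeated halving, $0\le w_i\le n$, and
$\sum_i w_i<|I|$. The starting state is $([kn+1],n,\dots,n)$. A state with
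$I=\{p\}$ is a terminal labeled $x_p$; all its $w_i$ are $0$. At any other state,
let $I_0,I_1$ be the halves of $I$. Each party $i$ announces the number $t_i$ of
its ones in $I_0$, using $\lceil\log_2(n+1)\rceil$ bits. A value above $w_i$ is
read as $w_i$. At least one of
\[
(I_0,t_1,\dots,t_k)\qquad\text{and}\qquad(I_1,w_1-t_1,\dots,w_k-t_k)
\]
is a state, and the protocol moves to the first one that is. There are
polynomially many states, each with a tree of announcements of polynomial size.
So the light form is computable in polynomial time, and the depth is
$O(\log^2n)$. Let $x$ be $i$-compatible with a path from the starting state. By
induction along the path, $w_i$ is always the number of ones of the padded vector
$x$ in $I$. At a terminal this gives $x_p=0$, as required.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item What is the right dependence on $k$ in Theorem~\ref{thm:main}? Our factor
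$k!$ comes entirely from Lemma~\ref{lem:push}. Is $D\le k^{O(1)}\cdot d$ always
true?
\item Kozachinskiy and Podolskii ask whether the $Q_k$-communication game for
$\THR^{kn+1}_{n+1}$ can be solved with $O(\log n)$ bits when $k\ge3$. Our argument
takes the protocol as given and does not settle this.
\end{itemize}

\end{document}
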